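\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theorem}[theo]{Theorem}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem*{claim}{\sc Claim}

\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathcal{#1}}

\begin{document}

\title{A short proof that congruence permutability is prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gyenizse, Mar\'oti and Z\'adori that the interpretability join of two non-permutable varieties is non-permutable. A single construction on the cliques of a tolerance produces the same compatible digraph in all non-permutable varieties whose signatures have at most a given size.
\end{abstract}
\maketitle

\section{Introduction}

By a {\em variety} we mean the class of all models of some set of identities in a fixed signature. A variety $\var K$ {\em interprets in} a variety $\var L$ if terms of $\var L$ can be assigned to the operation symbols of $\var K$, respecting arities, so that every identity of $\var K$ becomes an identity of $\var L$. Identifying the varieties that interpret in each other gives the {\em lattice of interpretability types} studied by Garcia and Taylor \cite{GT}. If the signatures of $\var K$ and $\var L$ are taken to be disjoint, then the join of their types is represented by the variety $\var K\vee\var L$ whose members are the sets that carry both a $\var K$-algebra and an $\var L$-algebra structure.

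A {\em digraph} $\rel G$ consists of a set $G$ of vertices and a binary relation $\to$ on $G$, whose members are the edges. It is {\em compatible in} $\var K$ if some algebra of $\var K$ has base set $G$ and has $\to$ as a subuniverse of its square. A reflexive and symmetric subuniverse of the square of an algebra is called a {\em tolerance} of the algebra.

A variety is {\em congruence permutable}, or {\em permutable} for short, if $\alpha\circ\beta=\beta\circ\alpha$ whenever $\alpha$ and $\beta$ are congruences of one of its algebras. In the next theorem, the equivalence of (1) and (3) is Maltsev's classical result \cite{M}, the only result that we use without proof. The description by tolerances is also well known, see Chajda \cite{C}.

\begin{theorem}\label{Maltsev}
Let $\alg F$ be the free algebra on $x,y,z$ in a variety $\var K$, and let $\sim$ be the subuniverse of $\alg F^2$ generated by $\{x,y\}^2\cup\{y,z\}^2$. Then $\sim$ is a tolerance, and these conditions are equivalent:
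\begin{enumerate}
\item $\var K$ is permutable;
\item $x\sim z$;
\item $\var K$ satisfies $m(x,y,y)=x$ and $m(y,y,z)=z$ for some term $m$.
\end{enumerate}
\end{theorem}

Indeed, the seven generators of $\sim$ form a symmetric set that contains $(x,x)$, $(y,y)$ and $(z,z)$, so $\sim$ is a tolerance. Condition (2) says that $\var K$ satisfies
\[
t(x,x,y,y,z,y,z)=x\quad\text{and}\quad t(x,y,x,y,y,z,z)=z
\]
for some term $t$, and then $m(x,y,z):=t(x,x,y,y,y,z,z)$ witnesses (3). Conversely, (3) gives $x=m(x,y,y)\sim m(y,y,z)=z$.

Garcia and Taylor conjectured in \cite{GT} that permutability is {\em prime}, meaning that $\var K\vee\var L$ is permutable only if $\var K$ or $\var L$ is. A proof announced by Tschantz \cite{T} did not appear in print. Sequeira \cite{S} dealt with varieties defined by identities of depth at most two, and Kearnes and Tschantz \cite[Lemma 2.8]{KT} with idempotent varieties. The first published proof of the full conjecture, and the work closest to ours, is that of Gyenizse, Mar\'oti and Z\'adori \cite{GMZ}. They prove a theorem that exchanges the base and the exponent of certain digraph powers, and deduce that any set of non-complete digraphs with universal vertices has a common non-complete power. They then take each variety through four successive constructions, which create components with universal vertices, add a complete component, raise the components to a power, and equalize the cardinalities.

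In this paper we replace the four constructions by one, whose components are indexed by the cliques of a tolerance. The clique itself supplies the universal vertices, and a maximal clique gives a complete component. One computation determines every component, cardinalities included. So no two powers have to be compared, and the exchange theorem and its corollary are not needed. We owe to \cite{GMZ} the plan of aiming at two kinds of components with equalized cardinalities, the use of a product that absorbs its factors as an exponent, and the description of a map by the set of pairs that it hits.

The digraph that we obtain depends only on a bound for the size of the signature. Characterizations of this kind were used for idempotent varieties by Opr\v{s}al \cite{O}, and for Taylor varieties by Bodor, Gyenizse, Mar\'oti and Z\'adori \cite{BGMZ}.

\section{A proof of primeness by cliques}

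Products of digraphs are formed coordinatewise. A digraph is {\em complete} if all ordered pairs of its vertices are edges. We fix an infinite cardinal $\kappa$.

Consider the digraphs that have at least one edge and whose vertex set is a subset of $\kappa$. Take $\aleph_0$ copies of each, and let $\rel X$ be the product of all these copies. Then $\rel X$ has an edge and $|X|\geq\kappa$. Since one more copy of a factor does not change the product,
\begin{equation}\label{absorb}\tag{A}
\rel X\times\rel Y\cong\rel X\quad\text{whenever $\rel Y$ has an edge and $|Y|\leq\kappa$.}
\end{equation}

Put $\lambda:=2^{|X|}$. For a possibly empty digraph $\rel Z$, let $\rel D(\rel Z)$ be the digraph whose vertices are the pairs $(U,i)$ with $U\subseteq Z$ and $i\in\lambda$, and in which
\[
(U,i)\to(U',i')\iff\text{no edge of $\rel Z$ goes from $U$ to $U'$.}
\]
Let $\rel H_\kappa$ be the disjoint union of $\lambda$ copies of $\rel D(\rel X)$ and $\lambda$ copies of the complete digraph on $\lambda$ vertices.

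Now let $(A;\sim)$ be any reflexive, symmetric, non-transitive digraph with $|A|\leq\kappa$. For $S,T\subseteq A$, we write $S\sim T$ if $s\sim t$ for all $s\in S$ and $t\in T$. A {\em clique} is a non-empty set $C\subseteq A$ with $C\sim C$. We code subsets of $A$ by tuples as follows. Let $B:=A^A\times A^X$, and for $b=(b_1,b_2)\in B$ let $[b]\subseteq A$ be the range of $b_1$. The entry $b_2$ only serves to make the codes plentiful. As $2\leq|A|\leq|X|$, we have $|A^X|=|B|=|B^X|=\lambda$, and so
\begin{equation}\label{codes}\tag{B}
\text{every non-empty subset of $A$ equals $[b]$ for exactly $\lambda$ elements $b\in B$.}
\end{equation}
Our construction is the digraph $\rel G$ with vertex set
\[
G:=\{\ (c,f)\in B\times B^X:\ [c]\sim[c]\ \text{ and }\ [c]\sim[f(p)]\text{ for all }p\in X\ \}
\]
and with edges given by
\[
(c,f)\to(c',f')\iff c=c'\ \text{ and }\ [f(p)]\sim[f'(q)]\text{ for all }p\to q\text{ in }\rel X.
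\]
Up to isomorphism, the outcome does not depend on $(A;\sim)$.

\begin{theorem}\label{iso}
The digraph $\rel G$ is isomorphic to $\rel H_\kappa$.
\end{theorem}

\begin{proof}
For each $c\in B$ such that $[c]$ is a clique, let $\rel G_c$ be the subdigraph of $\rel G$ induced by the vertices with first entry $c$. Then $\rel G$ is the disjoint union of the $\rel G_c$. Let $\rel Y_c$ be the digraph on
\[
Y_c:=\{\ a\in A\setminus[c]:\ [c]\sim\{a\}\ \}
\]
whose edges are the pairs $(a,a')\in Y_c^2$ with $a\not\sim a'$. Dropping the entry $c$, we regard the vertices of $\rel G_c$ as the maps $f\in B^X$ such that $[f(p)]\subseteq[c]\cup Y_c$ for all $p\in X$.

\begin{claim}
$\rel G_c\cong\rel D(\rel X\times\rel Y_c)$.
\end{claim}

For $f\in G_c$, let
\[
U(f):=\{\ (p,a)\in X\times Y_c:\ a\in[f(p)]\ \}.
\]
By definition, $f\not\to f'$ in $\rel G_c$ if and only if there are an edge $p\to q$ of $\rel X$ and elements $a\in[f(p)]$ and $a'\in[f'(q)]$ with $a\not\sim a'$. Such $a$ and $a'$ both lie in $Y_c$, because $[c]\sim[c]\cup Y_c$ and $\sim$ is symmetric. Therefore
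\[
f\to f'\iff\text{no edge of $\rel X\times\rel Y_c$ goes from $U(f)$ to $U(f')$.}
\]

Let $U\subseteq X\times Y_c$. By \eqref{codes}, there are $\lambda^{|X|}=\lambda$ maps $f\in B^X$ with
\[
[f(p)]=[c]\cup\{\ a:\ (p,a)\in U\ \}\quad\text{for all }p\in X.
\]
All of them lie in $G_c$ and satisfy $U(f)=U$. Since $|B^X|=\lambda$, the set $\{f\in G_c: U(f)=U\}$ has exactly $\lambda$ elements. Map it bijectively onto $\{U\}\times\lambda$. By the equivalence above, the union of these bijections over all $U$ is an isomorphism from $\rel G_c$ to $\rel D(\rel X\times\rel Y_c)$. This proves the claim.

If $\rel Y_c$ has an edge, then $\rel G_c\cong\rel D(\rel X)$ by the claim and \eqref{absorb}. If $\rel Y_c$ has no edge, then by the claim $\rel G_c$ is complete and has $2^{|X\times Y_c|}\cdot\lambda=\lambda$ vertices. It remains to see that each case occurs $\lambda$ times.

Choose $x,y,z\in A$ with $x\sim y\sim z$ and $x\not\sim z$. If $[c]=\{y\}$, then $(x,z)$ is an edge of $\rel Y_c$. If $[c]$ is a maximal clique, and one exists by Zorn's lemma, then $Y_c$ is empty. So by \eqref{codes} and $|B|=\lambda$, each case occurs for exactly $\lambda$ values of $c$.
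\end{proof}

It follows that the single digraph $\rel H_\kappa$ detects the failure of permutability.

\begin{corollary}\label{char}
A variety $\var K$ with at most $\kappa$ operation symbols is non-permutable if and only if $\rel H_\kappa$ is compatible in $\var K$.
\end{corollary}

\begin{proof}
Suppose that $\var K$ is non-permutable, and let $\alg A$ be its free algebra on three generators. Then $|A|\leq\kappa$, and by Theorem \ref{Maltsev}, $\alg A$ has a non-transitive tolerance $\sim$. Construct $\rel G$ from $(A;\sim)$. The set $B\times B^X$ is the base set of a direct power of $\alg A$. The vertex set and the edge relation of $\rel G$ are defined by conjunctions of conditions, each saying that two specified coordinates are equal or are related by $\sim$. Hence they are subuniverses of this power and of its square, respectively. Thus $\rel G$ is compatible in $\var K$, and by Theorem \ref{iso}, so is $\rel H_\kappa$.

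Conversely, suppose that $\rel H_\kappa$ is compatible in $\var K$. Take an edge $p\to q$ of $\rel X$, and in one copy of $\rel D(\rel X)$ let
\[
u:=(\emptyset,0),\qquad v:=(\{p\},0),\qquad w:=(\{q\},0).
\]
Then $v\to u$, $u\to u$ and $u\to w$, but $v\not\to w$. A term $m$ as in Theorem \ref{Maltsev}(3) would give $v=m(v,u,u)\to m(u,u,w)=w$. So $\var K$ is non-permutable.
\end{proof}

The theorem of Gyenizse, Mar\'oti and Z\'adori is now immediate.

\begin{theorem}
If neither of the varieties $\var K$ and $\var L$ is congruence permutable, then $\var K\vee\var L$ is not congruence permutable.
\end{theorem}

\begin{proof}
Choose the infinite cardinal $\kappa$ so that $\var K\vee\var L$ has at most $\kappa$ operation symbols. By Corollary \ref{char}, the vertex set of $\rel H_\kappa$ carries a $\var K$-algebra and an $\var L$-algebra whose operations preserve the edges. Together they form an algebra of $\var K\vee\var L$, so $\rel H_\kappa$ is compatible in $\var K\vee\var L$. By Corollary \ref{char} again, $\var K\vee\var L$ is non-permutable.
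\end{proof}

\end{document}
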